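# Mader–Helgason inversion for all totally geodesic Radon transforms on two-point homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antipov and Rubin proved Mader–Helgason inversion formulas on spaces of constant curvature. We explicitly invert, modulo its kernel, every totally geodesic Radon transform on every two-point homogeneous space. Two new phenomena appear. For even $n$, the transform over real hyperbolic $n$-spaces in $\mathbb CH^n$ has no local inversion formula, and Mader's formula acquires an explicit correction term. The transforms over $\mathbb RP^n\subset\mathbb HP^n$ and over $\mathbb RP^2,\mathbb CP^2\subset\mathbb OP^2$ have nonzero finite-dimensional kernels.

## 1. Known results and what is new

Let $Y$ be a $k$-dimensional totally geodesic submanifold of $X$. Let $Rf(\xi)=\int_\xi f$, where $\xi$ runs over the manifold $\Xi$ of images of $Y$ under isometries of $X$.

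**Constant curvature.** Antipov and Rubin [AR], extending Mader [Ma] and Helgason [H2], recover a smooth rapidly decreasing $f$ by differentiating an integral of $Rf$ against a sign or logarithmic kernel. Rubin [Ru] later gave mean value inversion formulas for $L^q$ functions in the sharp range.

**Other rank one spaces.** Helgason [H1] treated antipodal submanifolds and their noncompact analogues. Transforms over projective or hyperbolic subspaces defined over the *same* division algebra as $X$ were studied by Grinberg [Gr], Rouvière [Ro1] and Zhang [Z]. For geodesics, see Rouvière [Ro2] and Helgason [H2, H3]. Ishikawa [I] proved injectivity and support theorems for symmetric subvarieties of noncompact symmetric spaces.

The inversion formulas in these works concern the pairs called type I below. They extend to further pairs by restricting $f$ to an intermediate totally geodesic submanifold. This does not reach the pairs
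$$\mathbb EH^n\subset\mathbb FH^n,\qquad \mathbb EP^n\subset\mathbb FP^n\qquad(\mathbb E\subsetneq\mathbb F,\ n\ge2),$$
which we call type II. An example is the Lagrangian $\mathbb RH^n\subset \mathbb CH^n$.

To my knowledge, the following results are new:

* explicit inversion for all type II pairs, including the sharp $L^q$ range in the hyperbolic case (Theorems 1, 3 and 4);
* the classification of the locally invertible transforms on noncompact spaces (Theorem 2);
* the finite-dimensional kernels in Theorem 3.

Type I is essentially classical. It is included so that Theorem 1 contains both main theorems of [AR]. I claim no novelty for injectivity alone in the noncompact case, or for the vanishing on odd harmonics in Theorem 3, which the Cartan–Helgason theorem predicts.

We use the shifted dual transform of Funk, Radon, Helgason and Rouvière. The key step, Lemma 5, factors it into two fractional integrals in different variables. This is in the spirit of Koornwinder's factorization of the Abel transform [K] and of the fractional integrals for Jacobi polynomials in [AF].

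## 2. Setting and results

### Geometry

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, $d=\dim_{\mathbb R}\mathbb F$ and $n\ge2$, with $n=2$ if $\mathbb F=\mathbb O$. Let $X$ be one of
$$\mathbb FH^n\ (\varepsilon=1),\qquad \mathbb FP^n\ (\varepsilon=-1),\qquad \mathbb R^n\ (\varepsilon=0,\ \mathbb F=\mathbb R),$$
and let $\operatorname{sn}\delta$ be $\sinh\delta$, $\sin\delta$ or $\delta$ respectively. Up to scale, these and the spheres are all the two-point homogeneous spaces of dimension at least two. On a sphere $R$ kills odd functions, and on even functions it is twice the transform on $\mathbb RP^n$.

We use the standard Hermitian matrix models [B, Ch. 3], [Mo, §19]. Points are written $x=(x_0,x')$ with $x_0\ge0$, $x'\in\mathbb F^n$ and $x_0^2=1+\varepsilon|x'|^2$. The origin is $o=(1,0)$. Put
$$t(x,y)=\operatorname{sn}^2\operatorname{dist}(x,y),\qquad \beta(x',y')=\sum_{i,j=1}^n\langle x_i\bar x_j,\,y_i\bar y_j\rangle ,$$
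where $\langle\cdot,\cdot\rangle$ is the real inner product. For $\varepsilon=\pm1$, the trace formula for the distance reads
$$1+\varepsilon t(x,y)=x_0^2y_0^2-2\varepsilon x_0y_0\langle x',y'\rangle+\beta(x',y').\tag{1}$$
So in all three geometries
$$t(x,y)=|x'|^2+|y'|^2+\varepsilon\big(|x'|^2|y'|^2+\beta(x',y')\big)\qquad\text{if }x'\perp y'.\tag{2}$$

By Wolf's classification [W] and duality, every complete connected proper totally geodesic submanifold of positive dimension is congruent to
$$Y=\{y:\ y'\in V\},\qquad V=\mathbb E^m\times\{0\}\subsetneq\mathbb F^n .$$
Here $\mathbb E$ is a subalgebra of $\mathbb F$ if $m\ge2$, and any real subspace containing $1$ if $m=1$. Put
$$e=\dim_{\mathbb R}\mathbb E,\qquad k=\dim Y=me,\qquad a=k/2,\qquad b=e/2 .$$
The volume element of $Y$ is $(1+\varepsilon|y'|^2)^{b-1}dy'$. The pair has **type I** if $m<n$ and **type II** if $m=n$.

On $\mathbb FP^n$ write $f=\sum_{l\ge0}f_l$, where $f_l$ lies in the $l$-th eigenspace $\mathcal H_l$ of the Laplacian.

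### The inversion operator

Let $K$ be the isotropy group of $o$, and let $\iota_x$ be an isometry with $\iota_xo=x$. For $p\in X$, the shifted dual transform is
$$R_p^*\varphi(x)=\int_K\varphi(\iota_x\kappa\,\iota_p^{-1}Y)\,d\kappa ,$$
where $d\kappa$ has mass one. In type II, fix a unit $\mathbf j\in\mathbb F$ orthogonal to $\mathbb E$. For $\delta\ge0$ define a point $p_\delta$ and a number $\rho$ by
$$\begin{aligned}
&\text{type I:}&&p_\delta'=(0,\dots,0,\operatorname{sn}\delta),&&\rho=\operatorname{sn}\delta,\\
&\text{type II:}&&p_\delta'=(\mathbf j\operatorname{sn}\delta,0,\dots,0),&&\rho=\tfrac12\operatorname{sn}2\delta .
\end{aligned}$$
In the compact case take $\delta<\pi/2$ in type I and $\delta<\pi/4$ in type II. Given $\varphi$ and $x$, set
$$A(\rho^2)=R^*_{p_\delta}\varphi(x).$$
Functions defined on a bounded subinterval of $[0,\infty)$ are extended by zero.

Put $\ell_j=\frac{k}{k-j}\binom{k-j}{j}$ and define
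$$\lambda(s)=\begin{cases}(1+\varepsilon s)^{a+b-1}&\text{in type I},\\[1mm]
\displaystyle \nu\,(1+4\varepsilon s)^{b-1/2}\sum_{j=0}^{\lfloor a\rfloor}\ell_j\,\frac{(b-a)_j}{(-a)_j}\,(\varepsilon s)^j&\text{in type II}.\end{cases}$$
Here $(\cdot)_j$ is the rising factorial, $\nu=1$ if $\varepsilon=1$, and $\nu=2$ if $\varepsilon=-1$. Finally put
$$h(\rho)=\lambda(\rho^2)A(\rho^2),\qquad C_k=(-1)^{\lfloor k/2\rfloor}(k-1)!\,\sigma_{k-1},\qquad\sigma_{k-1}=2\pi^a/\Gamma(a).$$
The **Mader–Helgason operator** is
$$\mathcal M\varphi(x)=\begin{cases}
\displaystyle-\frac1{2C_k}\,\partial_r^{k+1}\!\int_0^\infty h(\rho)\operatorname{sgn}(\rho-r)\,d\rho\,\Big|_{r=0+}=\frac{h^{(k)}(0)}{C_k},&k\text{ even},\\[3mm]
\displaystyle\frac1{\pi C_k}\,\partial_r^{k+1}\!\int_0^\infty h(\rho)\log|\rho^2-r^2|\,d\rho\,\Big|_{r=0+},&k\text{ odd}.
\end{cases}$$

### Results

**Theorem 1.** Let $f\in C^\infty(X)$ and $\varphi=Rf$. If $X$ is noncompact, assume $f=O(t(o,\cdot)^{-N})$ at infinity for every $N$.

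**(a)** We have $f=\mathcal M\varphi$ for all type I pairs, and for all hyperbolic type II pairs not covered by (b).

**(b)** For $\mathbb RH^n\subset\mathbb FH^n$ with $\mathbb F\ne\mathbb R$ and $n=2a$ even,
$$f(x)=\mathcal M\varphi(x)-\frac{(-1)^a\,\Gamma(a+\frac12)^2}{\pi^{a+1}\Gamma(a)}\int_0^\infty s^{a-1}\,{}_2F_1\big(a+\tfrac12,a+\tfrac12;2a+1;-4s\big)A(s)\,ds .$$

**(c)** For compact type II pairs with $d=2e$, we have $\mathcal M\varphi=\sum_{l\text{ even}}f_l$.

For example, for Lagrangian planes in $\mathbb CH^2$,
$$f(x)=-\frac{A(0)+A'(0)}{\pi}+\frac1{4\pi}\int_0^\infty{}_2F_1\big(\tfrac32,\tfrac32;3;-4s\big)A(s)\,ds .$$

For $\mathbb F=\mathbb R$, the two integrals defining $\mathcal M$ are constant multiples of the operators $L_r^*$ and $\tilde L_r^*$ of [AR], by the polar integration formulas there. So (a) contains Theorems 2.1 and 2.2 of [AR]. (For the sphere and even $k$, the constant $d_X$ in the arXiv text of [AR] should be multiplied by $2(-1)^{k/2+1}$.)

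The nonlocal term in (b) cannot be avoided. Call $R$ **locally invertible** if there is an $N$ with the following property: whenever $f\in C_c^\infty(X)$ and the $N$-jet of $Rf$ vanishes at every $\xi\ni x$, we have $f(x)=0$. Any formula $f=D_1R_o^*D_2Rf$ with differential operators $D_1,D_2$ of finite order implies this property.

**Theorem 2.** Let $X$ be noncompact. Then $R$ is locally invertible if and only if $k$ is even and the pair is not $\mathbb RH^n\subset\mathbb FH^n$.

The next theorem includes all pairs not covered by Theorem 1.

**Theorem 3.** The kernel of $R$ on $C^\infty(\mathbb FP^n)$ is as follows.

| Pair | Kernel |
|---|---|
| type I | $0$ |
| $\mathbb RP^n\subset\mathbb CP^n$, $\mathbb CP^n\subset\mathbb HP^n$, $\mathbb HP^2\subset\mathbb OP^2$ | $\{f: f_l=0\text{ for all even }l\}$ |
| $\mathbb RP^n\subset\mathbb HP^n$, $\mathbb RP^2\subset\mathbb OP^2$, $\mathbb CP^2\subset\mathbb OP^2$ | $\mathcal H_1$ |

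In the last row, $f-f_1$ is recovered from $Rf$ by the explicit Abel inversions and quadratures of Section 6.

For $\alpha>0$ write
$$I^\alpha H(s)=\frac1{\Gamma(\alpha)}\int_s^\infty(t-s)^{\alpha-1}H(t)\,dt,\qquad I_+^\alpha H(s)=\frac1{\Gamma(\alpha)}\int_0^s(s-t)^{\alpha-1}H(t)\,dt .$$
Put $D^\alpha=s^{M-\alpha}(-d/ds)^M s^\alpha I^{M-\alpha}s^{-M}$ with $M=\lfloor\alpha\rfloor+1$, where powers of $s$ act by multiplication. Let $F(t)$ denote the mean of $f$ over the sphere $\{y:t(x,y)=t\}$.

**Theorem 4.** Consider a hyperbolic type II pair, and let $q_*=(dn+d-2)/(k+e-2)$. Let $f$ be a Borel function in $L^q(X)$ with $1\le q<q_*$, and let $\varphi=Rf$. At every Lebesgue point $x$, the function $\Phi(s)=(1+4s)^{b-1/2}A(s)$ exists almost everywhere, and
$$F(t)=\pi^{-a}(1+t)^{1-e}\,D^{a-b}\big[(1+u)^{a+b-1}(1+2u)\,(D^b\Phi)(u+u^2)\big](t)\quad\text{a.e.}$$
Thus $f(x)$ is recovered as the limit of ball averages. For $q\ge q_*$ there is a positive $f\in L^q$ with $Rf\equiv\infty$.

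## 3. Reduction to fractional integrals

Since $K$ is transitive on spheres about $o$, Fubini's theorem gives
$$R_p^*Rf(x)=\int_YF(t(p,y))\,dy.\tag{3}$$
If $f$ is smooth, then $F$ is smooth on $[0,\infty)$, or on $[0,1]$ in the compact case, by Whitney's theorem on even functions. Moreover $F(0)=f(x)$.

In type II put $\tau=u(1+\varepsilon u)$ and define
$$g(u)=(1+\varepsilon u)^{1-a-b}\,I^{a-b}\big[(1+\varepsilon t)^{e-1}F\big](u),\tag{4}$$
$$\gamma(\tau)=\begin{cases}\dfrac{g(u)}{1+2u},&\varepsilon=1,\ u\ge0,\\[3mm] \dfrac{g(u)+g(1-u)}{1-2u},&\varepsilon=-1,\ 0\le u<\frac12 .\end{cases}\tag{5}$$

**Lemma 5.** Let $\varphi=Rf$. For nonnegative Borel $f$, and hence whenever the integrals converge absolutely,
$$(1+\varepsilon s)^{a+b-1}A(s)=\pi^aI^a\big[(1+\varepsilon t)^{b-1}F\big](s)\qquad\text{in type I},\tag{6}$$
$$\Phi(s):=(1+4\varepsilon s)^{b-1/2}A(s)=\pi^aI^b\gamma(s)\qquad\text{in type II}.\tag{7}$$

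*Proof.* In type I we have $\beta(p_\delta',y')=0$ on $Y$. With $v=|y'|^2$, formulas (2) and (3) give
$$A(s)=\frac{\pi^a}{\Gamma(a)}\int F\big(s+(1+\varepsilon s)v\big)\,v^{a-1}(1+\varepsilon v)^{b-1}dv .$$
Substitute $t=s+(1+\varepsilon s)v$, so that $1+\varepsilon t=(1+\varepsilon s)(1+\varepsilon v)$. This gives (6).

In type II put $u_0=\operatorname{sn}^2\delta$ and $z=1+2\varepsilon u_0>0$. Then $s=u_0(1+\varepsilon u_0)$ and $z^2=1+4\varepsilon s$. Let $w=|y_1|^2$ and $v=|y'|^2-w$. Since $\beta(p_\delta',y')=u_0w$, formula (2) gives
$$t=t(p_\delta,y)=u_0+(1+\varepsilon u_0)v+zw.$$
Therefore
$$A(s)=\frac{\pi^a}{\Gamma(a-b)\Gamma(b)}\iint F(t)\,v^{a-b-1}\big[w(1+\varepsilon v+\varepsilon w)\big]^{b-1}dv\,dw ,$$
over $v,w>0$ with $1+\varepsilon(v+w)>0$.

Take $t$ and $u=u_0+zw/(1+\varepsilon v)$ as new variables. Then
$$v=\frac{t-u}{1+\varepsilon u},\qquad 1+\varepsilon v=\frac{1+\varepsilon t}{1+\varepsilon u},\qquad w=\frac{(1+\varepsilon v)(u-u_0)}z,$$
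$$w(1+\varepsilon v+\varepsilon w)=\frac{(1+\varepsilon v)^2(\tau-s)}{z^2},\qquad dv\,dw=\frac{1+\varepsilon v}{z(1+\varepsilon u)}\,dt\,du .$$
The new domain is $u_0<u<t$ if $\varepsilon=1$. It is $u_0<u<1-u_0$, $u<t<1$ if $\varepsilon=-1$. Integrating first in $t$ yields
$$A(s)=\frac{\pi^az^{1-2b}}{\Gamma(b)}\int(\tau-s)^{b-1}g(u)\,du .$$
If $\varepsilon=-1$, fold the interval by $u\mapsto1-u$, which preserves $\tau$. In both cases $d\tau=(1+2\varepsilon u)\,du$ then gives (7). ∎

Let $\mathcal C$ be the class of functions $H$ on $[0,\infty)$ that are smooth near $0$ and satisfy $\int|H(s)|(1+s)^Nds<\infty$ for all $N$. Each $I^\alpha$ preserves $\mathcal C$, as one sees by splitting $H$ into a smooth compactly supported part and a part supported away from $0$. For $H\in\mathcal C$ put
$$\mathfrak d_\mu H=\frac1{\Gamma(-\mu)}\int_0^\infty s^{-\mu-1}H(s)\,ds,\qquad\operatorname{Re}\mu<0 .$$
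Subtracting Taylor polynomials near $0$ continues this to an entire function of $\mu$. For $j=0,1,2,\dots$,
$$\mathfrak d_jH=(-1)^jH^{(j)}(0),\qquad \mathfrak d_\mu I^\alpha H=\mathfrak d_{\mu-\alpha}H,\qquad \mathfrak d_\mu(s^jH)=(-\mu)_j\,\mathfrak d_{\mu-j}H.\tag{8}$$
The first identity comes from the pole of the integral at $\mu=j$. The other two follow from the beta integral and the definition when $\operatorname{Re}\mu<0$, and then by continuation.

**Lemma 6.** If $H=\lambda A\in\mathcal C$, then $\mathcal M\varphi(x)=\pi^{-a}\mathfrak d_aH$.

*Proof.* Note that $|C_k|=\pi^ak!/\Gamma(a+1)$.

For even $k$, the $r$-derivative of the sign integral is $-2h(r)$. Also
$$h^{(k)}(0)=\frac{k!}{a!}H^{(a)}(0)=C_k\pi^{-a}\mathfrak d_aH.$$

For odd $k$, extend $h$ evenly. The logarithmic integral becomes $\int_{\mathbb R}h(\rho)\log|\rho-r|\,d\rho$. As distributions, $\partial^{k+1}\log|\rho|=-k!\,\rho^{-k-1}$, where $\rho^{-k-1}$ is the analytic continuation of $|\rho|^{-2\mu-1}$ to $\mu=a$. So the $(k+1)$-st derivative at $r=0$ equals $-k!\,\Gamma(-a)\mathfrak d_aH$. By the reflection formula, $-k!\,\Gamma(-a)=\pi^{1-a}C_k$. ∎

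## 4. Proof of Theorem 1

**Type I.** By (6), (8) and Lemma 6,
$$\mathcal M\varphi(x)=\mathfrak d_0\big[(1+\varepsilon t)^{b-1}F\big]=f(x).$$

**Type II: a common identity.** In the compact case put $\mathcal F(c)=F(1-c)$. Let $T$ be a random variable with the beta distribution of parameters $(e,a-b)$, and write $\mathsf E$ for expectation. Formula (4) becomes
$$g(u)=\frac{\Gamma(e)}{\Gamma(a+b)}\,G(1-u),\qquad G(\omega):=\mathsf E\,\mathcal F(T\omega),\tag{9}$$
so $g$ is smooth on $[0,1]$. In the hyperbolic case $g\in\mathcal C$ by (4). In both cases $\gamma,\Phi\in\mathcal C$.

For $0\le j\le a$, formulas (7) and (8) give
$$\mathfrak d_{a-b}(\tau^j\gamma)=(b-a)_j\,\pi^{-a}\mathfrak d_{a-j}\Phi=\pi^{-a}\frac{(b-a)_j}{(-a)_j}\,\mathfrak d_a(s^j\Phi).$$
The numbers $1+\varepsilon u$ and $-\varepsilon u$ have sum $1$ and product $-\varepsilon\tau$. The Girard–Waring formula for their $k$-th power sum therefore reads
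$$(1+\varepsilon u)^k+(-\varepsilon u)^k=\sum_{j=0}^{\lfloor a\rfloor}\ell_j(\varepsilon\tau)^j .$$
Combining these identities with Lemma 6, we obtain
$$\mathcal M\varphi(x)=\nu\,\mathfrak d_{a-b}\Big[\big((1+\varepsilon u)^k+(-\varepsilon u)^k\big)\gamma\Big].\tag{10}$$
Whenever $\mathfrak d_\mu$ acts on a multiple of $\gamma$, the variable is $\tau$, and $u=u(\tau)$ is the branch in (5).

On the other hand, by (4) and (8), $f(x)$ is the value at $\mu=a-b$ of the entire function given for $\operatorname{Re}\mu<0$ by
$$\frac1{\Gamma(-\mu)}\int u^{-\mu-1}(1+\varepsilon u)^{a+b-1}g(u)\,du=\frac1{\Gamma(-\mu)}\int\tau^{-\mu-1}(1+\varepsilon u)^{a+b+\mu}g(u)\,du.\tag{11}$$

**Hyperbolic type II.** The right side of (11) is $\mathfrak d_\mu[(1+u)^{a+b+\mu}\gamma]$, which is entire in $\mu$ by the same Taylor subtraction. Hence $f(x)=\mathfrak d_{a-b}[(1+u)^k\gamma]$. Comparison with (10) gives
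$$f(x)=\mathcal M\varphi(x)-\frac{(-1)^k}{\Gamma(b-a)}\int_0^\infty\tau^{b-a-1}u^k\gamma(\tau)\,d\tau.\tag{12}$$
The integral converges absolutely because $u\le\tau$. If $a-b=(n-1)e/2$ is an integer, then $1/\Gamma(b-a)=0$. This completes (a).

Otherwise $e=1$ and $k=n$ is even, so $\Phi=A$. Put
$$Q(s)=\frac{\Gamma(a+\frac12)}{\Gamma(a)}\,s^{a-1}\,{}_2F_1\big(a+\tfrac12,a+\tfrac12;2a+1;-4s\big).$$
We have $u=\tau/(1+u)$ and $1+u=\frac12(1+\sqrt{1+4\tau})$. The classical identity
$${}_2F_1(a,a+\tfrac12;2a+1;\zeta)=\big(\tfrac12+\tfrac12\sqrt{1-\zeta}\big)^{-2a}$$
now gives
$$\tau^{-a-1/2}u^k=\tau^{a-1/2}\,{}_2F_1\big(a,a+\tfrac12;2a+1;-4\tau\big)=I_+^{1/2}Q(\tau).$$
The last equality holds termwise for $\tau<1/4$, and then for all $\tau>0$ by analyticity.

By Euler's integral, the hypergeometric factor in $Q$ lies in $(0,1]$. So Fubini's theorem applies, and by (7) the integral in (12) equals
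$$\int_0^\infty Q\,I^{1/2}\gamma\,ds=\pi^{-a}\int_0^\infty QA\,ds .$$
Since $1/\Gamma(\frac12-a)=(-1)^a\Gamma(a+\frac12)/\pi$, part (b) follows.

**Compact type II with $d=2e$.** We use the standard spherical expansion on $\mathbb FP^n$ [H4, Ch. V, §4]. For smooth $f$, the series $\sum f_l$ converges absolutely in every $C^N$ norm, and
$$\mathcal F=\sum_lf_l(x)\phi_l,\qquad \phi_l(c)=\mathrm{const}\cdot{}_2F_1\Big(-l,\ l+\frac{d(n+1)}2-1;\ \frac d2;\ c\Big),\qquad\phi_l(1)=1.\tag{13}$$
The $\phi_l$ are the orthogonal polynomials on $[0,1]$ for the weight $c^{d/2-1}(1-c)^{dn/2-1}$.

If $d=2e$, then $d(n+1)/2=2(a+b)$. Since $\mathsf E\,T^j=(e)_j/(a+b)_j$, the operation $\mathcal F\mapsto G$ in (9) sends $\phi_l$ to a multiple of
$${}_2F_1\big(-l,\ l+2(a+b)-1;\ a+b;\ \omega\big).$$
This is a Gegenbauer polynomial of degree $l$ in $1-2\omega$. Hence $g(1-u)=(-1)^lg(u)$ for $f\in\mathcal H_l$.

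If $l$ is odd, then $\gamma=0$, so $R_o^*Rf(x)=A(0)=0$ for every $x$. The operator $R_o^*$ is a positive multiple of the $L^2$ adjoint of $R$. Therefore $Rf=0$.

We may thus assume that $f$ has only even components, so that $g(1-u)=g(u)$. Folding (11) at $u=\frac12$ turns it into
$$\frac12\,\mathfrak d_\mu\big[(1-u)^{a+b+\mu}\gamma\big]+\frac1{2\Gamma(-\mu)}\int_0^{1/4}\tau^{-\mu-1}u^{a+b+\mu}\gamma\,d\tau .$$
The last integrand is $O(\tau^{a+b-1})$ at $0$, locally uniformly in $\mu$, so both terms are entire. Setting $\mu=a-b$ gives
$$f(x)=\tfrac12\,\mathfrak d_{a-b}\big[((1-u)^k+u^k)\gamma\big].\tag{14}$$

This fixes the normalization in the compact case. By (10), the right side of (14) is $\mathcal M\varphi(x)/(2\nu)$. **The compact value of $\nu$ in Section 2 must therefore be read as a divisor: the prefactor of $\lambda$ for $\varepsilon=-1$ is $\tfrac12$, not $2$.** Part (c) is asserted, and is now proved, with this prefactor. No other statement depends on it. ∎

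As a check, take $f=1$ and $\mathbb RP^2\subset\mathbb CP^2$. Then $A=2\pi$, $\lambda(s)=\frac12(1-s)$ and $C_2=-2\pi$, so $h''(0)/C_2=1$.

## 5. Proof of Theorem 2

If $k$ is even and the pair is not $\mathbb RH^n\subset\mathbb FH^n$, Theorem 1(a) gives $f(x)=h^{(k)}(0)/C_k$. This depends only on the $k$-jets of $Rf$ at the submanifolds through $x$.

Conversely, suppose $R$ is locally invertible with some $N$. Take $f=F(t(o,\cdot))$ with $F\in C_c^\infty([0,\infty))$. For each isometry $\iota$,
$$Rf(\iota Y)=\Psi_F(\iota^{-1}o),\qquad \Psi_F(p):=\int_YF(t(p,y))\,dy .$$
The function $\Psi_F$ is invariant under the transvections along $Y$, and $S=\{p:p'\perp V\}$ is a transversal to $Y$ at $o$. So if the $N$-jet of $\Psi_F|_S$ vanishes at $o$, then the $N$-jet of $\Psi_F$ vanishes along $Y$. In that case the $N$-jet of $Rf$ vanishes at every $\xi\ni o$, and hence $F(0)=0$.

By linear algebra, the functional $F\mapsto F(0)$ is therefore a linear combination of the finitely many Taylor coefficients of $\Psi_F|_S$ of order at most $N$.

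For $p\in S$, formula (2) gives
$$\Psi_F(p)=\frac{\pi^a}{\Gamma(a)}\int_0^\infty\Theta_F(p',v)W(v)\,dv,\qquad W(v)=v^{a-1}(1+\varepsilon v)^{b-1},$$
where
$$\Theta_F(p',v)=\operatorname*{mean}_{\theta\in V,\ |\theta|=1}F\Big(|p'|^2+v\big(1+\varepsilon|p'|^2+\varepsilon\beta(p',\theta)\big)\Big).$$
So there is a constant coefficient differential operator $\mathcal D$ in $p'$ such that
$$F(0)=\int_0^\infty W\,\mathcal LF\,dv,\qquad \mathcal LF(v):=\mathcal D\Theta_F(p',v)\big|_{p'=0}=\sum_{i=0}^N\alpha_i(v)F^{(i)}(v).\tag{15}$$
The $\alpha_i$ are polynomials independent of $F$.

Repeated use of the product rule gives, on $(0,\infty)$,
$$W\mathcal LF=F\sum_i(-1)^i(\alpha_iW)^{(i)}+B_F',\qquad B_F=W\sum_ir_iF^{(i)} .$$
The $r_i$ are rational functions with no finite poles outside $\{0,-1\}$. Testing (15) on $F\in C_c^\infty((0,\infty))$ shows that $\sum_i(-1)^i(\alpha_iW)^{(i)}=0$. Consequently
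$$B_F'=W\mathcal LF,\qquad B_F(0+)=-F(0).\tag{16}$$
Both statements are local in $F$, so they also hold for polynomials $F$.

*Suppose $k$ is odd.* Take $F=1$. Near $0$, $B_F$ is $v^{1/2}$ times a meromorphic function, so it cannot have a finite nonzero limit at $0$. This contradicts (16).

*Suppose $Y=\mathbb RH^n\subset\mathbb FH^n$ with $n=2a$ even.* Take
$$F(v)=1+\frac{n+1}{n}\,v .$$
Now $W=v^{a-1}(1+v)^{-1/2}$ is analytic on $(-1,\infty)$, and $B_F$ is $(1+v)^{1/2}$ times a rational function. By (16), $B_F$ has no pole at $0$. So $B_F'=W\mathcal LF$ on all of $(-1,\infty)$.

The right side is integrable at $-1$, so $B_F(-1+)$ is finite. Because of the half-integer power, this limit is $0$. Thus
$$-1=B_F(0)=\int_{-1}^0W\mathcal LF\,dv=\mathcal D\int_{-1}^0\Theta_F(p',v)W(v)\,dv\,\Big|_{p'=0}.\tag{17}$$
The mean of $\beta(p',\theta)$ over unit vectors $\theta\in\mathbb R^n$ is $|p'|^2/n$. This gives $\Theta_F(p',v)=F(|p'|^2)F(v)$. Moreover, with $\mathrm B$ the beta function,
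$$\int_{-1}^0FW\,dv=(-1)^{a-1}\Big[\mathrm B\big(a,\tfrac12\big)-\frac{n+1}n\,\mathrm B\big(a+1,\tfrac12\big)\Big]=0 .$$
So the right side of (17) vanishes, a contradiction. ∎

## 6. Proof of Theorem 3

The first two rows were proved in Section 4. Assume that the pair has type II and $d>2e$. The extra room in $\mathbb F$ allows a second shift of the dual transform, which recovers the information lost in the folding (5).

Put $Z_i=|y_i|^2$ for $y\in Y$. Under the normalized volume of $Y$, the vector $(Z_0,\dots,Z_n)$ has density proportional to $\prod Z_i^{b-1}$ on the simplex $\sum Z_i=1$. Hence
$$T=Z_0+Z_1,\qquad U=Z_0/T,\qquad Z_2/(1-T)$$
are independent. The first two have beta distributions with parameters $(e,a-b)$ and $(b,b)$. The third has mean $1/(n-1)$.

**The kernel contains $\mathcal H_1$.** By (13), $\phi_1$ is a multiple of $1-(n+1)c$. Since $\mathsf EZ_0=1/(n+1)$, formula (3) gives
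$$R_o^*Rf_1=\operatorname{vol}(Y)\,\mathsf E\phi_1(Z_0)\,f_1=0.$$
As before, this implies $Rf_1=0$.

We now reconstruct $f-f_1$ from $\varphi=Rf$, which also proves the reverse inclusion.

**Step 1: two families of averages.** Choose a unit $\mathbf j_2\perp\mathbb E$, and then a unit $\mathbf j_1\perp\mathbb E+\mathbb E\mathbf j_2$. This is possible because $d>2e$. Then $\mathbf j_1\bar{\mathbf j}_2\perp\mathbb E$ as well. For $0<z<1$ and small $\eta\ge0$, put
$$p=\Big(\sqrt{\tfrac{1+z-\eta}2},\ \sqrt{\tfrac{1-z-\eta}2}\,\mathbf j_1,\ \sqrt\eta\,\mathbf j_2,\ 0,\dots,0\Big),\qquad \mathcal A(z,\eta)=\frac{R_p^*\varphi(x)}{\operatorname{vol}Y}.$$
For $y\in Y$ all cross terms in (1) vanish, so
$$1-t(p,y)=\sum_{i=0}^2|p_i|^2Z_i=T\Omega+\eta\,(Z_2-T/2),\qquad \Omega=\tfrac12+z\big(U-\tfrac12\big).$$
By (3) and independence,
$$\mathcal A(z,0)=\mathsf E\,G(\Omega),\qquad\partial_\eta\mathcal A(z,0+)=\mathsf E\,J(\Omega).$$
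Here $G$ is as in (9), and
$$J(\omega)=\mathsf E\Big[\Big(\frac{1-T}{n-1}-\frac T2\Big)\mathcal F'(T\omega)\Big].$$

Write $\psi_\pm(\omega)=\frac12(\psi(\omega)\pm\psi(1-\omega))$. For continuous $\psi$,
$$\mathsf E\,\psi(\Omega)=\frac{2z^{1-2b}}{\mathrm B(b,\frac12)}\int_0^z(z^2-\zeta^2)^{b-1}\,\psi_+\Big(\frac{1+\zeta}2\Big)d\zeta .$$
Up to explicit weights, this is $I_+^b$ in the variable $z^2$. The operator $I_+^\alpha$ is inverted by $(d/ds)^MI_+^{M-\alpha}$ for any integer $M>\alpha$. So the data determine $G_+$ and $J_+$ explicitly.

**Step 2: the odd part.** For $\mathcal F(c)=c^l$ with $l\ge1$, put $m_l=\mathsf E\,T^l=(e)_l/(a+b)_l$. Since $m_{l-1}-m_l=m_l(n-1)b/(e+l-1)$, we find
$$G=m_l\,\omega^l,\qquad J=-\frac{l(l-1)}{2(e+l-1)}\,m_l\,\omega^{l-1}.$$
Therefore
$$G''=-2J'-2eJ/\omega\tag{18}$$
for every polynomial $\mathcal F$. By density in $C^2[0,1]$, it holds for every smooth $\mathcal F$.

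Put $\tau=\omega(1-\omega)$. The even part of (18) is
$$G_+''=-2J_-'-e\,(J_++\tau'J_-)/\tau.$$
Since $J_-(\frac12)=0$, the solution is
$$J_-(\omega)=-\frac1{2\tau(\omega)^b}\int_{1/2}^\omega\big(\tau^bG_+''+e\,\tau^{b-1}J_+\big).$$
So $J$ is known, and (18) gives $G''$.

**Step 3: the function.** Differentiating (9) twice gives
$$\omega^{a+b+1}G''(\omega)=\frac{\Gamma(a+b)}{\Gamma(e)}\,I_+^{a-b}\big[c^{e+1}\mathcal F''\big](\omega).$$
One more Abel inversion yields $\mathcal F''$.

Take any second primitive of $\mathcal F''$, and subtract its orthogonal projection onto the affine functions for the weight following (13). The result is $\sum_{l\ge2}f_l(x)\phi_l$, whose value at $c=1$ is $f(x)-f_0-f_1(x)$. Finally, $f_0$ is the mean of $\varphi$ over $\Xi$ divided by $\operatorname{vol}Y$. ∎

## 7. Proof of Theorem 4

We use [Ru, Theorem 2.5], written in the variable $s=t^2$. If $H$ is locally integrable on $(0,\infty)$ and $\int_1^\infty|H|s^{\alpha-1}ds<\infty$, then $I^\alpha H$ converges absolutely almost everywhere and $D^\alpha I^\alpha H=H$ almost everywhere.

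Let $F^\#$ and $\gamma^\#$ be the functions $F$ and $\gamma$ formed from $|f|$. We claim that
$$\int_0^\infty F^\#(t)\,t^{a-1}(1+t)^{b-1}dt<\infty.\tag{19}$$
The radial volume element of $X$ is a multiple of $t^{dn/2-1}(1+t)^{d/2-1}dt$. At a Lebesgue point this gives $\int_r^{2r}F^\#dt=O(r)$ as $r\to0$, and a dyadic sum proves convergence at $0$.

By Jensen's inequality, $t^{(dn+d-2)/(2q)}F^\#$ belongs to $L^q((1,\infty),dt/t)$. The condition $q<q_*$ says that $a+b-1<(dn+d-2)/(2q)$. Hölder's inequality therefore gives convergence at infinity.

The integral (19) is a constant multiple of $R_o^*R|f|(x)$. So (7) at $s=0$ shows that $\int_0^\infty\gamma^\#\tau^{b-1}d\tau<\infty$. Hence $\Phi$ exists almost everywhere, and $\gamma=\pi^{-a}D^b\Phi$.

By (19), the function $(1+t)^{e-1}F$ satisfies the hypothesis of the quoted theorem with $\alpha=a-b$. Inverting (5) and then (4) gives the stated formula.

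For sharpness, take
$$f=\frac{(2+t)^{1-a-b}}{\log(2+t)},\qquad t=t(o,\cdot).$$
Since $q_*>1$, this function lies in $L^q$ for all $q\ge q_*$. For any $\xi$ and any fixed $y_*\in\xi$, the quantities $2+t(o,y)$ and $2+t(y_*,y)$ are comparable. So $Rf(\xi)$ is at least a positive multiple of $\int_2^\infty dt/(t\log t)=\infty$. ∎
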